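\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sp}{{\mathrm{Spin}(7)}}
\newcommand{\im}{{\sqrt{-1}}}
\newcommand{\n}{{\nabla}}

\begin{document}

\title[Cayley cycles and Clifford multiplication]
{The real Fourier--Mukai transform of Cayley cycles via Clifford multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawai and Yamamoto proved that a graph in a trivial Cayley $T^4$-fibration, equipped with a $U(1)$-connection, is a Cayley cycle exactly when its real Fourier--Mukai transform is a deformed Donaldson--Thomas (dDT) connection.

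In this paper, we give a short proof of their theorem. By Schur's lemma, a connection with curvature $\sqrt{-1}F$ is dDT if and only if the exterior exponential $\exp F$ commutes with the Cayley form in the Clifford algebra. Multiplication by the volume form of the base preserves this property. For the product, the property says in degree 4 that the graph is Cayley, and in degree 2 that the connection on it is anti-self-dual.
\end{abstract}

\keywords{mirror symmetry, deformed Donaldson--Thomas connection, Cayley submanifold, Clifford algebra}
\subjclass[2020]{Primary: 53C07, Secondary: 53C38, 53D37, 15A66}
\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Mirror symmetry is expected to exchange calibrated submanifolds of a manifold with special holonomy for solutions of gauge-theoretic equations on its mirror. For a trivial torus fibration, the exchange is given by an explicit formula, the real Fourier--Mukai transform. Leung, Yau and Zaslow \cite{LYZ} used it to pass from special Lagrangian sections to deformed Hermitian Yang--Mills connections, and Lee and Leung \cite{LL} carried it over to $G_2$- and $\Sp$-manifolds.

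Kawai and Yamamoto \cite{KYFM} re-examined the $\Sp$ case and arrived at the system
\begin{equation}\label{eq:dDT}
\pi^2_7 \left( F_\n + \frac{1}{6} * F_\n^3 \right) =0,
\qquad \pi^4_7 \left(F_\n^{2} \right)=0
\end{equation}
for the curvature $F_\n$ of a Hermitian connection $\n$ on a line bundle, where $\pi^k_7$ takes the component of a $k$-form in the 7-dimensional irreducible summand. They call its solutions \emph{$\Sp$-dDT connections}. The definition rests on the following two theorems, and our purpose is to give a short proof of both.

Let $B \subset \R^4$ be open, give $X=B \times T^4$ its standard $\Sp$-structure $\Phi$, and let $S \subset X$ be the graph of a smooth map $f: B \to T^4$.

\begin{theorem}[Theorem \ref{thm:graph}; {\cite[Theorem 1.1]{KYFM}}] \label{thm:intro1}
The real Fourier--Mukai transform of $S$ satisfies \eqref{eq:dDT} if and only if $S$ is Cayley for some orientation.
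\end{theorem}

\begin{theorem}[Theorem \ref{thm:cycle}; {\cite[Theorem 1.2]{KYFM}}] \label{thm:intro2}
Let $\n^B$ be a Hermitian connection on the trivial line bundle over $B \cong S$, with curvature $F^B_\n$. The real Fourier--Mukai transform of $(S,\n^B)$ satisfies \eqref{eq:dDT} if and only if $S$ is Cayley for some orientation and $-\im F^B_\n$ is anti-self-dual on $S$ for that orientation and the induced metric.
\end{theorem}

The proof of Theorem \ref{thm:intro1} in \cite{KYFM} first treats associative graphs. It then splits off one coordinate, expands the Cayley condition and both projections in \eqref{eq:dDT} by means of $G_2$-identities, and compares the results. The proof of Theorem \ref{thm:intro2} needs in addition an algebraic theorem from a companion paper \cite[Theorem A.8]{KYSpin7}. The later account \cite{MW} refers to \cite{KYFM} for the correspondence, and we know of no other proof of these statements.

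We avoid all of these steps by working with the Clifford product of forms. Put $F=-\im F_\n$ and $\exp F = 1+F+ F\wedge F/2+\cdots$. We show by Schur's lemma that \eqref{eq:dDT} is the single relation
\[
\exp F \cdot \Phi = \Phi \cdot \exp F .
\]
The form $dx^{0123}$ is invertible and commutes with $\Phi$, so we may replace $\exp F$ in this relation by
\[
\exp F \cdot dx^{0123} = r \,(\vol_U - *_U b) + c .
\]
Here $U$ is the tangent plane of $S$, $b$ is the 2-form $-\im F^B_\n$ on $U$, and $r \neq 0$ and $c$ are real numbers. The term of degree 4 gives the Cayley condition, and the term of degree 2 gives anti-self-duality. From $\Sp$-geometry we quote only the three classical facts listed in Subsection \ref{sec:Spin7}, all of which the original proof also uses.

The use of Clifford multiplication here comes from string theory. The product of an exterior exponential with a volume element appears in the $\kappa$-symmetry condition for D-branes, which Mari\~no, Minasian, Moore and Strominger \cite{MMMS} analyzed on manifolds with special holonomy. The fact that T-duality acts on forms by Clifford multiplication can be found in Hassan \cite{Hassan}. The closest mathematical work is that of Gmeiner and Witt \cite{GW}. Extending the spinorial description of calibrations by Dadok and Harvey \cite{DH}, they encode a submanifold with a 2-form as a pure spinor and show that T-duality preserves calibrated pairs. What we add is the commutation criterion, Proposition \ref{prop:commutant}, which connects this idea directly to \eqref{eq:dDT} and to Cayley cycles and makes spinors unnecessary.

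Section \ref{sec:FM} recalls the transform. Section \ref{sec:basic} fixes the algebraic conventions and proves the commutation criterion. Theorems \ref{thm:intro1} and \ref{thm:intro2} are proved in Section \ref{sec:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The real Fourier--Mukai transform} \label{sec:FM}

Let $x^0,\dots,x^3$ be the coordinates of $B$. We write $y^4,\dots,y^7$ for the standard coordinates of both $T^4$ and its dual torus, and use them to identify $B \times (T^4)^*$ with $X$. A point of $T^4$ determines a flat $U(1)$-connection on the dual torus, so $f=(f^4,\dots,f^7)$ determines a family of such connections over $B$. Given $\n^B = d+\im \sum_{j=0}^3 A^j dx^j$, the \emph{real Fourier--Mukai transform} of $(S,\n^B)$ is
\[
\n = d + \im \sum_{j=0}^3 A^j dx^j + \im \sum_{a=4}^7 f^a dy^a .
\]
The transform $\n^S$ of $S$ alone is the case $\n^B=d$. See \cite{LYZ} or \cite[Section 2]{KYFM} for background.

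We need only the curvature. The real 2-form $F=-\im F_\n$ is
\begin{equation}\label{eq:curv}
F = \beta + \sigma, \qquad \beta = -\im F^B_\n, \qquad
\sigma = \sum_{j=0}^3 dx^j \wedge w_j,
\end{equation}
where $w_j = \sum_{a=4}^7 (\partial f^a/\partial x^j)\, dy^a$. Since $S$ is identified with $B$ by the projection $X \to B$, the 2-form on $S$ corresponding to $-\im F^B_\n$ is the restriction $\beta|_S$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basics on Clifford multiplication and $\Sp$-geometry} \label{sec:basic}

Let $W=\R^8$ with its standard metric and orientation. We identify vectors with 1-forms, denote the standard basis by $e^0,\dots,e^7$, and set $\Lambda^k=\Lambda^k W^*$ and $\vol=e^{0 \cdots 7}$. The interior product with $v \in W$ is $i(v)$. Powers and exponentials of forms are always taken with respect to the wedge product.

\subsection{The Clifford product}
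The Clifford product is the associative product on $\bigoplus_k \Lambda^k$, with unit $1$, determined by
\[
v \cdot \alpha = v \wedge \alpha - i(v) \alpha \qquad (v \in W);
\]
see \cite[Chapter I]{LM}. It is $\mathrm{SO}(8)$-equivariant. We write $[\alpha,\gamma]=\alpha\cdot\gamma-\gamma\cdot\alpha$.

The elements of any orthonormal basis $u^0,\dots,u^7$ anticommute and have square $-1$. For $I=\{i_1<\dots<i_k\}$, the monomial $u^I=u^{i_1}\wedge\dots\wedge u^{i_k}$ is also the Clifford product of its factors. Hence $u^I \cdot u^J=\pm u^{I \triangle J}$, where $\triangle$ is the symmetric difference. If $|I|$ and $|J|$ are even, moving one monomial past the other produces the sign $(-1)^{|I \cap J|}$, so
\begin{equation}\label{eq:comm}
[u^I,u^J]=
\begin{cases}
0 & \text{if $|I\cap J|$ is even},\\
\pm 2\, u^{I \triangle J} & \text{if $|I\cap J|$ is odd}.
\end{cases}
\end{equation}
As the sets $I \triangle J$ are distinct for distinct $J$, we get, for $|I|$ even and any even form $\sum_J c_J u^J$,
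\begin{equation}\label{eq:test}
\Big[u^I, \sum_J c_J u^J\Big]=0
\quad\Longleftrightarrow\quad
c_J=0 \text{ whenever $|I\cap J|$ is odd}.
\end{equation}
In particular, $\vol$ commutes with all even forms. Finally, if $|I|=2m$, then $u^I\cdot u^I=(-1)^m$ and $\vol=u^I\cdot *u^I$. Therefore
\begin{equation}\label{eq:star}
\gamma\cdot\vol=(-1)^m *\gamma \qquad \text{for } \gamma\in\Lambda^{2m}.
\end{equation}

\subsection{$\Sp$-geometry} \label{sec:Spin7}
The Cayley form is the self-dual 4-form
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi ={}& e^{0123} + e^{0145} + e^{0167} + e^{0246} - e^{0257} - e^{0347} - e^{0356}\\
& + e^{4567} + e^{2367} + e^{2345} + e^{1357} - e^{1346} - e^{1256} - e^{1247},
\end{aligned}
\end{equation}
and $\Sp \subset \mathrm{SO}(8)$ is its stabilizer. We use the following classical facts; see \cite[Section 2]{Bryant} and \cite{HL}.

\begin{enumerate}
\item[(S1)]
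There are orthogonal decompositions into irreducible $\Sp$-modules
\[
\Lambda^6 \cong \Lambda^2=\Lambda^2_7\oplus\Lambda^2_{21}, \qquad
\Lambda^4=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}\oplus\Lambda^4_{35},
\]
where $\dim \Lambda^k_\ell=\ell$. The projection onto $\Lambda^k_\ell$ is denoted by $\pi^k_\ell$.
\item[(S2)]
For $\gamma\in\Lambda^2$, we have $4\pi^2_7(\gamma)=\gamma+*(\Phi\wedge\gamma)$.
\item[(S3)]
The group $\Sp$ is transitive on 3-planes in $W$. Since $\Phi(e^0,e^1,e^2,\,\cdot\,)=e^3$, it follows that $|\Phi(u,v,w,\,\cdot\,)|=1$ for all orthonormal $u,v,w \in W$.
\end{enumerate}

The next proposition will be applied on both sides of the transform.

\begin{proposition}\label{prop:commutant}
An even form $\alpha=\alpha_0+\alpha_2+\alpha_4+\alpha_6+\alpha_8$, where $\alpha_k\in\Lambda^k$, commutes with $\Phi$ if and only if
\[
\pi^2_7(\alpha_2-*\alpha_6)=0 \quad\text{and}\quad \pi^4_7(\alpha_4)=0 .
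\]
\end{proposition}

\begin{proof}
By \eqref{eq:star}, we have $\alpha_6=-(*\alpha_6)\cdot\vol$ and $\Phi\cdot\vol=\Phi$. Since $1$ and $\vol$ commute with all even forms,
\begin{equation}\label{eq:split}
[\alpha,\Phi]=[\alpha_2-*\alpha_6,\Phi]+[\alpha_4,\Phi].
\end{equation}
By \eqref{eq:comm}, the $\Sp$-equivariant map $[\,\cdot\,,\Phi]$ sends
\[
\Lambda^2 \longrightarrow \Lambda^4
\quad\text{and}\quad
\Lambda^4 \longrightarrow \Lambda^2\oplus\Lambda^6 .
\]
So \eqref{eq:split} vanishes if and only if both terms on its right side do.

By (S1), only the 7-dimensional summand can be common to the source and the target of either map. By Schur's lemma, the two maps vanish on all the other summands. Neither map is zero: the forms $e^{04}$ and $e^{0124}$ share an odd number of indices with the term $e^{0123}$ of $\Phi$, so by \eqref{eq:test} they do not commute with $\Phi$. Hence the maps are injective on the irreducible modules $\Lambda^2_7$ and $\Lambda^4_7$, and their kernels are $\ker \pi^2_7$ and $\ker\pi^4_7$.
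\end{proof}

\begin{corollary}\label{cor:dDT}
For $F\in\Lambda^2$, the form $F_\n=\im F$ satisfies \eqref{eq:dDT} if and only if $\exp F$ commutes with $\Phi$.
\end{corollary}

\begin{proof}
For $\alpha=\exp F$, we have $F_\n+*F_\n^3/6=\im\,(\alpha_2-*\alpha_6)$ and $F_\n^2=-2\alpha_4$.
\end{proof}

\subsection{Cayley planes}
Let $U\subset W$ be an oriented 4-plane, with volume form $\vol_U$ and Hodge star $*_U$. We regard forms on $U$ as forms on $W$ by means of the orthogonal projection $W \to U$. The plane $U$ is \emph{Cayley} if $\la\Phi,\vol_U\ra=1$, and an oriented submanifold is Cayley if all its tangent planes are. The following criterion is due to Harvey and Lawson \cite{HL}. We deduce it from Proposition \ref{prop:commutant}.

\begin{lemma}\label{lem:Cayley}
We have $\pi^4_7(\vol_U)=0$ if and only if $U$ is Cayley for one of its two orientations.
\end{lemma}

\begin{proof}
Put $I=\{0,1,2,3\}$, choose an orthonormal basis of $W$ with $\vol_U=u^I$, and write $\Phi=\sum_J c_J u^J$. By Proposition \ref{prop:commutant} and \eqref{eq:test}, $\pi^4_7(\vol_U)=0$ if and only if $c_J=0$ whenever $|I\cap J|$ is $1$ or $3$. Since $\Phi$ is self-dual, complementary index sets have equal coefficients up to sign, so it is enough to consider $|I\cap J|=3$. For each 3-element subset $K\subset I$, (S3) gives
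\[
c_I^2+\sum_{a=4}^7 c_{K\cup\{a\}}^2=1 .
\]
Thus the coefficients in question all vanish if and only if $\la\Phi,\vol_U\ra=c_I=\pm1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The real Fourier--Mukai transform for Cayley graphs and cycles} \label{sec:proof}

We return to the setting of Section \ref{sec:FM}. The standard $\Sp$-structure of $X$ is \eqref{eq:Phi} with $e^j=dx^j$ for $0\le j\le3$ and $e^a=dy^a$ for $4\le a\le7$. Throughout this section, $j$ and $k$ run from $0$ to $3$, and $a$ runs from $4$ to $7$.

The forms in \eqref{eq:curv} do not depend on $y$. Moreover, if each tangent plane of $S$ is Cayley for one of its orientations, then the nowhere vanishing form $\Phi|_S$ orients $S$ as a Cayley submanifold. So we may argue over a fixed point $x\in B$. The plane $U=T_{(x,f(x))}S$ has the basis $\{ e^j+w_j \}$. For either orientation of $U$, there is thus a real number $r\neq0$ such that
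\begin{equation}\label{eq:r}
(e^0+w_0)\wedge(e^1+w_1)\wedge(e^2+w_2)\wedge(e^3+w_3)=r\,\vol_U .
\end{equation}

Define a linear map $T$ on forms by
\[
T(\alpha)=\alpha\cdot e^{0123}.
\]

\begin{lemma}\label{lem:T}
The map $T$ has the following properties.
\begin{enumerate}
\item An even form $\alpha$ commutes with $\Phi$ if and only if $T(\alpha)$ does.
\item For any form $\alpha$,
\[
T(e^j\wedge\alpha)=-i(e^j)\,T(\alpha), \qquad T(e^a\wedge\alpha)=e^a\wedge T(\alpha).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each term of \eqref{eq:Phi} has an even number of indices in $\{0,1,2,3\}$, so $e^{0123}$ commutes with $\Phi$. Hence $[T(\alpha),\Phi]=[\alpha,\Phi]\cdot e^{0123}$. Since $e^{0123}\cdot e^{0123}=1$, this proves (1).

For (2), we may take $\alpha=e^I$, so that $T(\alpha)=\pm e^{I\triangle\{0,1,2,3\}}$. Let $\mu$ stand for $j$ or $a$. If $\mu\in I$, both sides of the formula vanish. If $\mu\notin I$, associativity gives
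\[
T(e^\mu\wedge\alpha)=e^\mu\cdot T(\alpha)=e^\mu\wedge T(\alpha)-i(e^\mu)\,T(\alpha).
\]
For $\mu=j$, the monomial $T(\alpha)$ contains $e^\mu$ and the first term on the right vanishes. For $\mu=a$, it does not contain $e^\mu$ and the second term vanishes.
\end{proof}

\begin{theorem}\label{thm:graph}
The connection $\n^S$ satisfies \eqref{eq:dDT} if and only if $S$ is Cayley for some orientation.
\end{theorem}

\begin{remark}
As noted in \cite{KYFM}, the corresponding differential equations for $f$ go back to Harvey and Lawson \cite[Chapter IV, Theorem 2.20]{HL}. The identities \eqref{eq:Tsigma} and \eqref{eq:TF} below are instances of the T-duality of pure spinors discussed in \cite[Section 5]{GW}; we verify them directly.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The 2-forms $e^j\wedge w_j$ have wedge square zero, so $\exp\sigma$ is the wedge product of the four forms $1+e^j\wedge w_j$. Since $w_j$ is a linear combination of the $e^a$, Lemma \ref{lem:T} (2) gives
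\[
T\big((1+e^j\wedge w_j)\wedge\alpha\big)=T(\alpha)+w_j\wedge i(e^j)\,T(\alpha).
\]
If $T(\alpha)$ is a wedge product of $e^j$ and 1-forms orthogonal to $e^j$, the right side is the same product with $e^j$ replaced by $e^j+w_j$. Starting from $T(1)=e^{0123}$ and applying this for $j=0,1,2,3$ in turn, we reach the left side of \eqref{eq:r}. That is,
\begin{equation}\label{eq:Tsigma}
T(\exp\sigma)=r\,\vol_U .
\end{equation}
By Corollary \ref{cor:dDT} and Lemma \ref{lem:T} (1), $\n^S$ satisfies \eqref{eq:dDT} over $x$ if and only if $\vol_U$ commutes with $\Phi$. By Proposition \ref{prop:commutant} and Lemma \ref{lem:Cayley}, this holds if and only if $U$ is Cayley for one of its orientations.
\end{proof}

To include the connection $\n^B$, we need one more lemma. It is also \cite[Lemma 5.6]{KYFM}, where it is checked in an adapted basis.

\begin{lemma}\label{lem:ASD}
A 2-form $\gamma$ on a Cayley plane $U$ is anti-self-dual if and only if $\pi^2_7(\gamma)=0$.
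\end{lemma}

\begin{proof}
Using (S2), $*\Phi=\Phi$ and $\gamma\wedge\gamma=\la\gamma,*_U\gamma\ra\,\vol_U$, we obtain
\[
4|\pi^2_7(\gamma)|^2
=|\gamma|^2+\la\gamma\wedge\gamma,\Phi\ra
=|\gamma|^2+\la\gamma,*_U\gamma\ra
=\frac12|\gamma+*_U\gamma|^2 . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cycle}
The transform $\n$ of $(S,\n^B)$ satisfies \eqref{eq:dDT} if and only if $S$ is Cayley for some orientation and $\beta|_S$ is anti-self-dual for that orientation and the induced metric.
\end{theorem}

\begin{proof}
Write $\beta=\sum_{j<k}\beta_{jk}\,e^j\wedge e^k$ and $b=\beta|_U$. By Lemma \ref{lem:T} (2),
\[
T(\beta\wedge\alpha)=D\,T(\alpha), \qquad \text{where } D=\sum_{j<k}\beta_{jk}\,i(e^j)\,i(e^k).
\]
For all $v,w\in W$ we have $i(v)\,i(w)\,\vol_U=-*_U\big((v\wedge w)|_U\big)$. Indeed, both sides vanish if $v$ or $w$ is orthogonal to $U$, and for $v,w\in U$ this is the usual expression of $*_U$ by interior products. Hence $D\,\vol_U=-*_U b$. Since $\exp F=(1+\beta+\beta^2/2)\wedge\exp\sigma$, it follows from \eqref{eq:Tsigma} that
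\begin{equation}\label{eq:TF}
T(\exp F)=r\Big(1+D+\frac12D^2\Big)\vol_U=r\,(\vol_U-*_U b)+c,
\end{equation}
where $c$ has degree $0$.

By Corollary \ref{cor:dDT} and Lemma \ref{lem:T} (1), $\n$ satisfies \eqref{eq:dDT} over $x$ if and only if the form \eqref{eq:TF} commutes with $\Phi$. By Proposition \ref{prop:commutant}, this is equivalent to
\[
\pi^4_7(\vol_U)=0 \quad\text{and}\quad \pi^2_7(*_U b)=0 .
\]
Neither equation depends on the orientation of $U$. By Lemma \ref{lem:Cayley}, the first says that $U$ is Cayley for one of its orientations. For that orientation, by Lemma \ref{lem:ASD}, the second says that $*_U b$ is anti-self-dual, or equivalently that $b$ is.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Bryant}
R. L. Bryant. Metrics with exceptional holonomy.
{\it Ann. of Math. (2)} {\bf 126} (1987), 525--576.

\bibitem{DH}
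J. Dadok and F. R. Harvey. Calibrations and spinors.
{\it Acta Math.} {\bf 170} (1993), 83--120.

\bibitem{GW}
F. Gmeiner and F. Witt. Calibrated cycles and T-duality.
arXiv:math/0605710.

\bibitem{HL}
R. Harvey and H. B. Lawson. Calibrated geometries.
{\it Acta Math.} {\bf 148} (1982), 47--157.

\bibitem{Hassan}
S. F. Hassan. T-duality, space-time spinors and R-R fields in curved backgrounds.
{\it Nuclear Phys. B} {\bf 568} (2000), 145--161. arXiv:hep-th/9907152.

\bibitem{KYFM}
K. Kawai and H. Yamamoto. The real Fourier--Mukai transform of Cayley cycles.
{\it Pure Appl. Math. Q.} {\bf 17} (2021), no. 5, 1861--1898. arXiv:2101.03984.

\bibitem{KYSpin7}
K. Kawai and H. Yamamoto. Deformation theory of deformed Donaldson--Thomas connections for $\Sp$-manifolds.
{\it J. Geom. Anal.} {\bf 31} (2021). arXiv:2101.03986.

\bibitem{LM}
H. B. Lawson and M.-L. Michelsohn. Spin geometry.
{\it Princeton University Press, Princeton, NJ}, 1989.

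\bibitem{LL}
J.-H. Lee and N. C. Leung. Geometric structures on $G_2$ and $\Sp$-manifolds.
{\it Adv. Theor. Math. Phys.} {\bf 13} (2009), no. 1, 1--31.

\bibitem{LYZ}
N. C. Leung, S.-T. Yau and E. Zaslow. From special Lagrangian to Hermitian--Yang--Mills via Fourier--Mukai transform.
{\it Adv. Theor. Math. Phys.} {\bf 4} (2000), no. 6, 1319--1341.

\bibitem{MW}
J. Madnick and E. A. Windes. On $\mathrm{Sp}(n)$-instantons and the Fourier--Mukai transform of complex Lagrangians.
arXiv:2407.06412.

\bibitem{MMMS}
M. Mari\~no, R. Minasian, G. Moore and A. Strominger. Nonlinear instantons from supersymmetric $p$-branes.
{\it J. High Energy Phys.} (2000), no. 1, 005. arXiv:hep-th/9911206.

\end{thebibliography}
\end{document}
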